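# A short proof of the classification of locally homogeneous Ricci almost solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calviño-Louzao, Fernández-López, García-Río and Vázquez-Lorenzo proved that a locally homogeneous proper Ricci almost soliton has constant curvature or is locally the product of a line and a space of constant curvature. Their proof rests on theorems of Spiro, Takagi and Tashiro. We give a proof that needs none of these and treats all dimensions $n\ge3$ together. It consists of differentiating the structure equations once along an explicit family of metrics.

## 1. Introduction

A *Ricci almost soliton* on a Riemannian manifold $(M^n,g)$ is a vector field $X$ and a smooth function $\lambda$ such that

$$\mathcal L_Xg+\rho=\lambda g, \tag{1}$$

where $\rho$ is the Ricci tensor [PRRS]. It is *proper* if $\lambda$ is not constant. The manifold is *locally homogeneous* if any point can be carried to any other by an isometry between neighbourhoods. Completeness is not assumed. We write $N(c)$ for a complete simply connected space of constant curvature $c$.

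**Theorem** ([CFGV, Theorem 1.1]). *For a connected locally homogeneous Riemannian manifold $(M,g)$, the following are equivalent.*

* **(a)** *Some nonempty connected open subset of $M$, for example $M$ itself, admits a proper Ricci almost soliton.*
* **(b)** *$M$ has constant sectional curvature or is locally isometric to a product $\mathbb R\times N(c)$.*
* **(c)** *The universal cover of $M$ admits a proper Ricci almost soliton.*

The wording in [CFGV] is that $M$ admits a proper Ricci almost soliton if and only if (b) holds. The existence half has to be read locally or on the universal cover, as above. Indeed, on a flat torus of dimension $n\geq 2$, equation (1) reads $\partial_iX_j+\partial_jX_i=\lambda\delta_{ij}$. Its trace and double divergence give $(n-1)\Delta\lambda=0$, so $\lambda$ is constant.

### Previous work

The only proof of the full theorem that I know is the original one. (I refer to its arXiv version.) It brackets $X$ with local Killing fields to obtain a non-Killing conformal field, and then uses three results.

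1. If that field is homothetic, $M$ is Ricci flat, and hence flat by a theorem of Spiro [S].
2. Otherwise $M$ is locally conformally flat. Takagi's classification of conformally flat homogeneous spaces [Tk] then leaves the spaces in (b) and the products $N_1(c)\times N_2(-c)$.
3. These last products are excluded by Tashiro's theorem on conformal collineations [Ts].

Petersen and Wylie [PW, Proposition 2.5] gave a corrected and streamlined proof of conformal flatness, with the Cotton tensor covering dimension three. Their argument makes item 1 unnecessary, but items 2 and 3 remain. They also generalized the gradient case of the theorem.

In related work, Catino and Mantegazza [CM, Corollary 1.2 and §2.2] showed that a conformally flat Ricci flow in dimension $n\ge4$ has a Ricci eigenvalue of multiplicity at least $n-1$. They used this to classify complete conformally flat Ricci solitons of constant scalar curvature in those dimensions. Their argument goes through a long computation of the evolution equation of the Weyl tensor, and it gives no information when $n=3$.

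### What is new

The contribution of this paper is the proof. We neither cite nor reprove Takagi's classification, and the products $N_1(c)\times N_2(-c)$ never arise as a separate case. Killing fields and evolution equations are not needed either.

We deform $g$ in the direction of its Schouten tensor, whose eigenvalues we call $s_i$. Differentiating the structure equations produces a second Codazzi tensor, whose eigenvalues $b_i$ satisfy

$$b_i+b_j=-2s_is_j\qquad(i\neq j).$$

This relation shows in a few lines both that the Ricci tensor is parallel and that it has an eigenvalue of multiplicity at least $n-1$. It therefore replaces items 2 and 3 together. The proof of (a) ⇒ (b) uses only the classical identities in Section 2 and the fact that a parallel unit vector field locally splits off a line.

Three ideas are borrowed.

* Playing the conformal weight of the norms of the Weyl and Cotton tensors against homogeneity comes from [CFGV] and [PW].
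* Deforming a metric by a Codazzi tensor leaves the connection forms unchanged. This goes back to Hicks [H]; see also [FG, Lemma 7.3], where it is applied to the Schouten tensor. Its two-line proof is included below.
* That the variation of the Weyl tensor constrains the Ricci eigenvalues was observed in [CM].

## 2. Notation and classical identities

Let $n\ge3$, and let $\tau$ be the scalar curvature. The Schouten and Cotton tensors are

$$S=\frac1{n-2}\Big(\rho-\frac{\tau}{2(n-1)}\,g\Big),\qquad C(x,y,z)=(\nabla_xS)(y,z)-(\nabla_yS)(x,z).$$

We also regard $S$ as an endomorphism. The Weyl tensor of type $(0,4)$ is denoted by $W$.

Let $e_i$ be a local orthonormal frame with dual coframe $\theta_i$, and put $\sigma_i=S(e_i,\cdot)$. There is no summation convention. The connection forms $\omega_{ij}=g(e_i,\nabla e_j)$ are the unique 1-forms with $\omega_{ij}=-\omega_{ji}$ and

$$d\theta_i+\sum_j\omega_{ij}\wedge\theta_j=0. \tag{2}$$

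In this frame, the definitions of $C$ and $W$ read

$$d\sigma_i+\sum_j\omega_{ij}\wedge\sigma_j=C_i, \tag{3}$$

$$\Omega_{ij}:=d\omega_{ij}+\sum_k\omega_{ik}\wedge\omega_{kj}=\sigma_i\wedge\theta_j+\theta_i\wedge\sigma_j+W_{ij}, \tag{4}$$

where $C_i=C(\cdot,\cdot,e_i)$ and $W_{ij}=W(\cdot,\cdot,e_i,e_j)$. Constant curvature $c$ means $\Omega_{ij}=c\,\theta_i\wedge\theta_j$.

For every positive function $f$ we have

$$W(fg)=f\,W(g),\qquad\text{and}\qquad C(fg)=C(g)\ \text{ if } W(g)\equiv0. \tag{5}$$

The first identity is the conformal invariance of the Weyl tensor [B, Theorem 1.159]. For $n=3$, the second is the conformal invariance of the Cotton tensor. For $n\ge4$ both of its sides vanish, since by the Bianchi identity $(n-3)C$ is, up to sign, the divergence of $W$.

## 3. Proof that (a) implies (b)

By local homogeneity we may replace $M$ by the open subset in (a). If $n\le2$, local homogeneity already gives constant curvature, so let $n\ge3$.

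The scalar curvature $\tau$ and the eigenvalues $s_1,\dots,s_n$ of $S$ are constant. Equation (1) can be written as

$$2S=\mathcal L_Yg+ug,\qquad Y=-\frac{2}{n-2}X,\quad u=\frac2{n-2}\Big(\lambda-\frac{\tau}{2(n-1)}\Big),$$

and $u$ is not constant. For small $t$, consider the metrics

$$g_t=g\big((I+tS)\,\cdot\,,(I+tS)\,\cdot\,\big).$$

Every local isometry of $g$ preserves $S$, and hence $g_t$. So each $g_t$ is locally homogeneous. Writing a dot for $d/dt$ at $t=0$, we have

$$\dot g=2S=\mathcal L_Yg+ug.$$

### Step 1. $W=\dot W=0$ and $C=\dot C=0$.

Let $T$ be one of $W$, $|W|^2$, $C$, $|C|^2$, regarded as a function of the metric. By the chain rule, the first variation of $T$ along any family of metrics through $g$ depends only on the first variation of the metric, and does so linearly.

Now $\mathcal L_Yg$ is the variation of the pullbacks of $g$ by the local flow of $Y$, and $ug$ is the variation of $e^{tu}g$. Consequently, if $T(fg)=f^wT(g)$ for all positive functions $f$, then along $g_t$

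$$\dot T=\mathcal L_YT+w\,u\,T. \tag{6}$$

Take $T=|W|^2$, for which $w=-2$ by (5). For each $t$, the function $T(g_t)$ is constant on $M$ by local homogeneity. So $T$ and $\dot T$ are constants, and (6) says that $\dot T=-2uT$. Since $u$ is not constant, $T=0$. Thus $W=0$, and (6) with $T=W$ gives $\dot W=0$.

The second identity in (5) is now available. The same argument with $T=|C|^2$, for which $w=-3$, gives $C=0$. Then (6) with $T=C$ gives $\dot C=0$.

### Step 2. Differentiating the structure equations.

The eigenvalues of $S$ are constant, so near any point there is a smooth orthonormal frame with $\sigma_i=s_i\theta_i$. The forms

$$\theta_i^t=\theta_i+t\sigma_i$$

are an orthonormal coframe for $g_t$. Since $C=0$, adding $t$ times (3) to (2) gives

$$d\theta_i^t+\sum_j\omega_{ij}\wedge\theta_j^t=0.$$

By uniqueness, the connection forms of $g_t$ in this coframe are the same $\omega_{ij}$ for all $t$. Hence the curvature forms $\Omega_{ij}$ are also independent of $t$.

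Let $\sigma_i^t$ be the Schouten forms of $g_t$ in this coframe, and put $\beta_i=\dot\sigma_i$. Write (3) and (4) for $g_t$ and differentiate at $t=0$. By Step 1, the Cotton and Weyl terms contribute nothing. Since $\dot\theta_i=\sigma_i=s_i\theta_i$, we obtain

$$d\beta_i+\sum_j\omega_{ij}\wedge\beta_j=0, \tag{7}$$

$$\beta_i\wedge\theta_j+\theta_i\wedge\beta_j+2s_is_j\,\theta_i\wedge\theta_j=0. \tag{8}$$

Wedging (8) with $\theta_i$ shows that $\beta_i$ lies in the span of $\theta_i$ and $\theta_j$ for every $j\ne i$. As $n\ge3$, it follows that $\beta_i=b_i\theta_i$ for some function $b_i$. Equation (8) becomes

$$b_i+b_j=-2s_is_j\qquad(i\ne j).$$

For distinct $i,j,k$, this gives $b_i=s_js_k-s_is_j-s_is_k$, so the $b_i$ are constant. It also gives

$$b_j-b_i=-2s_k\,(s_j-s_i)\qquad(i,j,k\text{ distinct}). \tag{9}$$

### Step 3. $\omega_{ij}=0$ whenever $s_i\ne s_j$.

Put

$$A_{ijk}=(s_j-s_i)\,\omega_{ij}(e_k),\qquad B_{ijk}=(b_j-b_i)\,\omega_{ij}(e_k).$$

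Both are symmetric in $i,j$. Because the $s_i$ and $b_i$ are constant, (2) turns (3) and (7) into

$$\sum_l(s_l-s_i)\,\omega_{il}\wedge\theta_l=0,\qquad \sum_l(b_l-b_i)\,\omega_{il}\wedge\theta_l=0.$$

Evaluating on $(e_k,e_j)$ gives $A_{ijk}=A_{ikj}$ and $B_{ijk}=B_{ikj}$. So $A$ and $B$ are totally symmetric.

Suppose that $A_{ijk}\ne0$ at some point. By the definition and total symmetry of $A$, the numbers $s_i,s_j,s_k$ are pairwise distinct. In particular the indices are distinct, and (9) gives

$$-2s_kA_{ijk}=B_{ijk}=B_{ikj}=-2s_jA_{ijk}.$$

Hence $s_j=s_k$, a contradiction. Therefore $A=0$, which is the claim.

### Step 4. Conclusion.

Since $W=0$, equation (4) reads

$$\Omega_{ij}=(s_i+s_j)\,\theta_i\wedge\theta_j. \tag{10}$$

If all the $s_i$ are equal, $g$ has constant curvature. Otherwise, number them so that $s_1\ne s_2$.

Whenever $s_i\ne s_j$, each $s_k$ differs from at least one of $s_i,s_j$. By Step 3, every term of $\Omega_{ij}=d\omega_{ij}+\sum_k\omega_{ik}\wedge\omega_{kj}$ then vanishes, so $s_j=-s_i$ by (10). Thus every eigenvalue equals $s_1$ or $s_2=-s_1$.

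Equation (9) with $(i,j)=(1,2)$ shows that $s_3=\dots=s_n$. After interchanging the indices $1$ and $2$ if necessary, we have

$$s_1\ne s_2=s_3=\dots=s_n.$$

By Step 3, $e_1$ is parallel. Hence $g$ is locally a product $dr^2+h$ with $e_1=\partial_r$. By (10), $h$ has constant curvature $2s_2$. This proves (b). ∎

## 4. The remaining implications

**(b) implies (c).** The manifold is locally isometric to one of the models $\mathbb R^n$, $N^m(c)$ or $\mathbb R\times N^m(c)$, where $c\neq0$ and $m\ge2$. We write down a solution of (1) on each.

*On $\mathbb R^n$*, take

$$X=2x_1\sum_i x_i\partial_i-|x|^2\partial_1.$$

Then $\partial_iX_j+\partial_jX_i=4x_1\delta_{ij}$, so (1) holds with $\lambda=4x_1$.

*On $(N^m(c),h)$*, realized as a sphere in Euclidean space or a hyperboloid in Minkowski space, let $\phi$ be the restriction of a nonzero linear function. Then $\nabla^2\phi=-c\phi h$ and $\rho=(m-1)c\,h$. So (1) holds with

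$$X=\nabla\phi,\qquad \lambda=(m-1)c-2c\phi.$$

*On $\mathbb R\times N^m(c)$*, with $g=dr^2+h$, take the same $\phi$ and a nonzero solution $a(r)$ of $a''=ca$. The field $Z=a'\phi\,\partial_r-a\nabla\phi$ satisfies

$$\nabla Z^\flat=ca\phi\,g+a'\,(d\phi\otimes dr-dr\otimes d\phi),$$

so $\mathcal L_Zg=2ca\phi\,g$. Since $\mathcal L_{r\partial_r}g=2\,dr^2$ and $\rho=(m-1)c\,h$, equation (1) holds with

$$X=Z+\tfrac12(m-1)c\,r\,\partial_r,\qquad\lambda=(m-1)c+2ca\phi.$$

In each case $\lambda$ is nonconstant on every nonempty open set. The models are complete and real analytic, so the universal cover of $M$ maps to its model by a local isometry, the usual developing map [KN, Chapter VI, §6]. Pulling back $(X,\lambda)$ proves (c).

**(c) implies (a).** Choose a point of the universal cover where $d\lambda\ne0$. A small ball around it projects isometrically onto an open subset of $M$, which therefore admits a proper Ricci almost soliton. ∎
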